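\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newcommand\defn[1]{\textsl{#1}}
\newcommand\ed{\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\ii{\mathrm{i}}
\newcommand\Lie{\mathscr{L}}
\newcommand\biA{{}^\beta\mspace{-6mu}A}
\newcommand\ad{a_{\scriptscriptstyle\Delta}}
\newcommand\Sd{S_{\scriptscriptstyle\Delta}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cK{\mathcal{K}}
\newcommand\OmE{\Omega_{\mathrm{E}}}
\newcommand\OmB{\Omega_{\mathrm{B}}}
\DeclareMathOperator\real{Re}

\begin{document}

\title{Generic isolated horizons as a single $SU(2)$ Chern--Simons theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A black hole in equilibrium enters loop quantum gravity through a Chern--Simons surface term in the symplectic structure. For horizons of arbitrary shape, Beetle and Engle obtained such a term from a $U(1)$ connection that records only the area element. This paper obtains one, at any level $k$, from a single irreducible $SU(2)$ connection defined for all isolated horizons, rotating or not. When the Gauss curvature of the horizon exceeds $-1/(2G\hbar\beta k)$, the connection can be taken from an isometric embedding in hyperbolic space. It then determines the horizon metric, and the total symplectic structure is exactly that of general relativity. No $U(1)$ connection has this last property at a distorted horizon, and the constant in the curvature bound is optimal. We also count the Chern--Simons states uniformly in $k$. The level can be chosen so that every fixed shape satisfies the bound at large area, while the entropy keeps its standard value and logarithmic correction.
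\end{abstract}

The entropy of a black hole is one of the few quantities that any quantum theory of gravity is expected to reproduce. Loop quantum gravity approaches it by treating the horizon as an inner boundary of spacetime, subject to the isolated horizon conditions \cite{AK}. Two classical facts then drive the calculation. The symplectic structure splits into a bulk term and a Chern--Simons surface term, and the curvature of the Chern--Simons connection is a constant multiple of the flux through the horizon.

These facts were first established for round horizons \cite{ABCK,ABK} and later for axisymmetric ones \cite{AEV}. Beetle and Engle \cite{BE} extended them to the phase space of all horizons of a given area. Their construction, like its predecessors, reduces the gauge group to $U(1)$ at the horizon. They proposed combining it with the $SU(2)$ treatment of round horizons \cite{ENP,ENPP}, in which the level can be regarded as a free parameter \cite{ENPP2}.

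Several steps have since been taken in that direction. Perez and Pranzetti \cite{PP} treat distorted, non-rotating horizons using a \textit{pair} of $SU(2)$ Chern--Simons theories, with classical variations at the horizon limited to gauge transformations and diffeomorphisms. Frodden, Perez, Pranzetti and R\"oken \cite{FPPR} treat Kerr horizons using one connection, which is singular at the poles, and two auxiliary fields. They also point out that the status of horizon diffeomorphisms in the $U(1)$ approach is unclear. A recent proposal for axisymmetric horizons lets the level depend on latitude \cite{Nanda}. The connection of \cite{BE} has been adapted to other variables \cite{BTT}, and the surface term has been studied without introducing a connection at all \cite{FP}. As far as we know, no single Chern--Simons theory has been shown to reproduce the symplectic structure of general relativity when the shape of the horizon varies.

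This paper supplies one. Choose any level $k$, and define a length $L$ by
\begin{equation}\label{level}
	L^2 := 2 G \hbar \beta k,
\end{equation}
where $\beta > 0$ is the Barbero--Immirzi parameter. There are three classical results. First, each horizon with Gauss curvature $\cK > -1/L^2$ carries a canonical $SU(2)$ connection that obeys the usual boundary condition and determines the horizon metric. The bulk term and the level-$k$ surface term add up \textit{exactly} to the symplectic structure of general relativity, for arbitrary variations of shape and rotation. The area need not be fixed. Second, after a modification within an arbitrarily small margin of the curvature bound, the connection extends to \textit{all} isolated horizons with the symplectic structure still conserved and gauge invariant. This is the $SU(2)$ counterpart of the result of \cite{BE}, at arbitrary level. Third, exactness cannot be extended to any weaker bound on $\cK$, and a $U(1)$ connection is exact only at round horizons. In particular, horizon diffeomorphisms fail to be gauge in \cite{BE} at every distorted, non-rotating horizon. Our connection repairs this whenever $\cK > -1/L^2$.

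The level thus acts as a cutoff on negative curvature, and it matters how small it can be made without changing the entropy. We answer this by proving an estimate for the number of Chern--Simons states that is uniform in the level. It joins the known asymptotics at infinite level \cite{KM,ABBDV} to those at fixed level \cite{Mitra}.

The construction borrows two ideas. One is Pogorelov's isometric embedding of a sphere in hyperbolic space \cite{Pog}, which has been applied to horizons to visualize them \cite{GHR} and to define quasi-local mass \cite{DT}. The other, familiar from three-dimensional gravity \cite{W88}, is to combine a frame and a connection into a flat $SL(2,\mathbb{C})$ connection. There is also a discrete precedent in the work of Haggard, Han and Riello \cite{HHR}, who encode curved tetrahedra in their face holonomies.

We proceed in short sections. The first two set up the phase space and describe the freedom in choosing a horizon connection. The third constructs our connection, the fourth computes its symplectic structure, and the fifth extends it to all horizons. The sixth treats diffeomorphisms and proves the obstruction. The seventh recovers the horizon geometry from the connection. The eighth states what we assume about quantization, and the ninth counts states.

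\section{Phase Space}

We consider vacuum spacetimes with standard fall-off at infinity and an isolated horizon $\Delta \cong S^2 \times \mathbb{R}$ as inner boundary. The null normal $\ell = \partial_v$ and the preferred cuts $v = \mathrm{const}$ are held fixed as structures on the manifold. We use the same partial Cauchy surfaces $M$ as \cite{BE}. Each ends on a cut $S$, which we orient as the boundary of $M$. We impose the time gauge, but no further gauge condition at $S$.

Identify $\mathfrak{su}(2)$ with $\mathbb{R}^3$. For forms with values in this space or its complexification, write
\begin{equation}
	\mu \cdot \nu := \mu^i \wedge \nu_i \qquad\text{and}\qquad
	(\mu \times \nu)^i := \epsilon^i{}_{jk}\, \mu^j \wedge \nu^k .
\end{equation}
A connection $A$ has covariant exterior derivative $\ed_A := \ed + A \times{}$ and curvature $F(A) := \ed A + \frac{1}{2} A \times A$. The co-triad $e$ on $M$ has flux $\Sigma := \frac{1}{2} e \times e$ and spin connection $\Gamma$, with $\ed_\Gamma e = 0$. The Ashtekar--Barbero connection is $\biA := \Gamma + \beta K$, where $K$ is the extrinsic curvature. By the \defn{Einstein symplectic structure} we mean the usual one of the Palatini or ADM formulation,
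\begin{equation}\label{OmE}
	\OmE(\delta_1, \delta_2) := \frac{1}{8\pi G} \int_M
		\bigl( \delta_1 \Sigma \cdot \delta_2 K - \delta_2 \Sigma \cdot \delta_1 K \bigr).
\end{equation}
Since $\Sigma \times K = 0$, every internal rotation is a degenerate direction of $\OmE$, whether or not it vanishes at $S$.

We need three standard properties of isolated horizons \cite{AK,BE}. The flow of $\ell$ preserves the metric $q$ of the cuts, and hence their area form $\epsilon$ and area $\ad$. The 1-form $\varpi$ defined on $\Delta$ by $\nabla_a \ell^b = \varpi_a \ell^b$ has constant surface gravity $\kappa := \varpi(\ell)$. Finally, the current of $\OmE$ pulls back to $\Delta$ as $\delta_{[1} \epsilon \wedge \delta_{2]} \varpi / 4\pi G$. Because $\ell$ annihilates $\delta\epsilon$, the integral of this current between two cuts is proportional to $\delta_{[1} \ad\, \delta_{2]} \kappa$. Therefore $\OmE$ is independent of $M$ if the area is fixed, as in \cite{BE}. The same is true if the area varies and $\ell$ is normalized so that $\kappa$ is a given function of $\ad$. Everything below holds with either choice.

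Varying $\ed_\Gamma e = 0$ and taking the product with $e$ gives $2\, \Sigma \cdot \delta\Gamma = \ed(e \cdot \delta e)$. A second, antisymmetrized variation yields the well-known identity \cite{PP,FP}
\begin{equation}\label{corner}
	\OmE(\delta_1, \delta_2) = \OmB(\delta_1, \delta_2)
		- \frac{1}{8\pi G \beta} \oint_S \delta_1 e \cdot \delta_2 e,
\end{equation}
where
\begin{equation}
	\OmB(\delta_1, \delta_2) := \frac{1}{8\pi G \beta} \int_M
		\bigl( \delta_1 \Sigma \cdot \delta_2 \biA - \delta_2 \Sigma \cdot \delta_1 \biA \bigr)
\end{equation}
is the bulk term used in loop quantization. The problem is to write the surface term in (\ref{corner}) in Chern--Simons form.

\section{Horizon Connections}

From now on, $e$ and $\Sigma$ denote pullbacks to $S$ unless they are integrated over $M$. Then $e$ is a \defn{dyad}, by which we mean an $\mathbb{R}^3$-valued 1-form of rank two. It determines the metric $q(X, X') = e(X) \cdot e(X')$, and a unit internal normal $r$ through $\Sigma = \epsilon\, r$. There is a unique connection $W$ with $\ed_W r = 0$ and $\ed_W e = 0$. It represents the Levi-Civita derivative $\nabla$ of $q$, and its curvature is $F(W) = -\cK\, \Sigma$.

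Any connection $\cA$ on $S$ splits uniquely as
\begin{equation}\label{split}
	\cA = U + r \times b, \qquad\text{with}\qquad b := \ed_\cA r \quad\text{and}\quad \ed_U r = 0 .
\end{equation}
Both $b$ and $e$ are orthogonal to $r$, so expanding the cross products gives
\begin{equation}\label{splitF}
	F(\cA) = \bigl[ F(U) + \tfrac{1}{2} b \times b \bigr] + r \times \ed_U b
	\qquad\text{and}\qquad
	\ed_\cA e = - \bigl[ r\, (b \cdot e) \bigr] + \ed_U e .
\end{equation}
In each case the bracketed term is parallel to $r$ and the other is orthogonal to it. For example, the second formula shows that $U = W$ for the pullback of $\Gamma$. We may always write $b = e \circ B$ for an endomorphism $B$ of the tangent bundle of $S$. When $U = W$, the formulas become
\begin{equation}\label{FB}
	F(\cA) = (\det B - \cK)\, \Sigma + r \times e(\ed^\nabla B)
	\qquad\text{and}\qquad
	\ed_\cA e = - r\, (b \cdot e),
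\end{equation}
where $\ed^\nabla B(X, X') := (\nabla_X B) X' - (\nabla_{X'} B) X$. The 2-form $b \cdot e$ vanishes exactly when $B$ is self-adjoint with respect to $q$.

Now consider rules that assign a connection $\cA$ to each dyad $e$. Call such a rule \defn{admissible} if it is smooth, is covariant under internal rotations and orientation-preserving diffeomorphisms, and satisfies
\begin{equation}\label{bc}
	\sigma\, F(\cA) = \Sigma
\end{equation}
for a fixed constant $\sigma \ne 0$. Smoothness means that smooth families of dyads go to smooth families of connections. Each admissible rule defines a closed 2-form on phase space,
\begin{equation}\label{Om}
	\Omega(\delta_1, \delta_2) := \OmB(\delta_1, \delta_2)
		- \frac{\sigma}{8\pi G \beta} \oint_S \delta_1 \cA \cdot \delta_2 \cA .
\end{equation}
By (\ref{corner}), it differs from the Einstein structure by
\begin{equation}\label{Xi}
	\Omega - \OmE = \frac{\Xi}{8\pi G \beta}, \qquad\text{where}\qquad
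	\Xi(\delta_1, \delta_2) := \oint_S \bigl( \delta_1 e \cdot \delta_2 e - \sigma\, \delta_1 \cA \cdot \delta_2 \cA \bigr).
\end{equation}
We call the rule \defn{exact} at a point of phase space if $\Omega = \OmE$ there.

An infinitesimal rotation acts by $\delta_\lambda e = \lambda \times e$ and $\delta_\lambda \cA = -\ed_\cA \lambda$. Integrating by parts,
\begin{equation}
	\Xi(\delta_\lambda, \delta) = \oint_S \lambda \cdot \delta \bigl( \Sigma - \sigma F(\cA) \bigr) = 0 .
\end{equation}
The form $\Xi$ is also invariant under finite rotations, and two dyads with the same metric differ by such a rotation. Hence $\Xi$ depends only on $q$, $\delta_1 q$ and $\delta_2 q$, which are the same on every cut. Thus, \textit{for every admissible rule, $\Omega$ is conserved and all internal rotations are gauge}.

The connection of Beetle and Engle is an example. With the gauge fixing undone, it reads
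\begin{equation}\label{BEconn}
	\cA_{\mathrm{BE}} = W + \tfrac{1}{2} (\ast \ed\psi)\, r, \qquad\text{where}\qquad
	\triangle \psi = 2\cK - \frac{8\pi}{\ad},
\end{equation}
and it is admissible at fixed area with $\sigma = -\ad / 4\pi$. It is still a $U(1)$ connection, since it leaves $r$ parallel. Conservation is therefore a fairly weak requirement. It allows $\Omega$ to differ from $\OmE$ by a term proportional to $1/\beta$, so that the classical Poisson brackets can depend on the Barbero--Immirzi parameter. We seek a rule for which this term vanishes.

\section{Hyperbolic Embedding}

Suppose that
\begin{equation}\label{bound}
	\cK > -1/L^2 \qquad\text{everywhere on } S.
\end{equation}
A theorem of Alexandrov and Pogorelov states that every smooth metric on the sphere obeying (\ref{bound}) is induced on the smooth boundary of a convex body in the hyperbolic 3-space of curvature $-1/L^2$ (see \cite{Pog}, or Theorem 1.2 of \cite{Sch21}). The shape operator $B$ of that surface is self-adjoint and positive definite, and solves the Gauss--Codazzi equations
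\begin{equation}\label{GC}
	\det B = \cK + 1/L^2 \qquad\text{and}\qquad \ed^\nabla B = 0 .
\end{equation}
We define the \defn{hyperbolic connection} of the dyad $e$ by
\begin{equation}\label{hyp}
	\cA := W + r \times (e \circ B).
\end{equation}
The embedding is auxiliary. In particular, $B$ is unrelated to the extrinsic curvature of $S$ in spacetime. Substituting (\ref{GC}) in (\ref{FB}) gives
\begin{equation}\label{two}
	L^2 F(\cA) = \Sigma \qquad\text{and}\qquad \ed_\cA e = 0 .
\end{equation}
These two equations say that the $SL(2,\mathbb{C})$ connection
\begin{equation}\label{flat}
	\cC := \cA + \frac{\ii}{L}\, e, \qquad\text{for which}\qquad
	F(\cC) = F(\cA) - \frac{\Sigma}{L^2} + \frac{\ii}{L}\, \ed_\cA e,
\end{equation}
is flat.

To see that (\ref{hyp}) is admissible with $\sigma = L^2$, we must show that $B$ is unique and depends smoothly on $q$. Uniqueness is classical, but we recall a proof because we will use it again. Given a positive definite tensor $\gamma_{ab}$, let $\cD_\gamma \tau := \ed^\nabla (q^{-1} \tau)$ act on the symmetric tensors $\tau_{ab}$ that are trace-free with respect to $\gamma$. These tensors are the real parts of quadratic differentials for the conformal structure of $\gamma$, and so form a complex line bundle of degree $-4$. Up to an isomorphism of the target bundle, $\cD_\gamma$ is $\bar\partial$ plus a real-linear term of order zero. On a line bundle of degree $n$ over the sphere, such an operator has real index $2 + 2n$, and is injective if $n < 0$ (Theorem C.1.10 of \cite{MS}). Hence $\cD_\gamma$ is injective and its range has codimension six.

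Write $h := q(B\,\cdot\,, \cdot\,)$, and let $h'$ come from a second positive solution of (\ref{GC}). For $2 \times 2$ matrices, $\det h = \det h'$ says that $h - h'$ is trace-free with respect to $h + h'$. Since $\cD_{h + h'} (h - h') = 0$, the two solutions agree. Covariance of (\ref{hyp}) follows from this uniqueness.

Smoothness takes more care because of the cokernel. If $B$ is self-adjoint and solves only the first of equations (\ref{GC}), then (\ref{FB}) and (\ref{flat}) give
\begin{equation}\label{defect}
	F(\cC) = r \times e(\ed^\nabla B).
\end{equation}
Fix a dyad $e_0$ obeying (\ref{bound}), and mark the associated quantities with a subscript $0$. Because $\cC_0$ is flat and $S$ is simply connected, the $\mathbb{C}^3$-valued functions $\lambda$ with $\ed_{\cC_0} \lambda = 0$ form a space of real dimension six. Each vector-valued 2-form $\zeta$ defines a real-linear functional on that space,
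\begin{equation}
	\Pi(\zeta) : \lambda \mapsto \real \oint_S \lambda \cdot \bigl( r_0 \times e_0(\zeta) \bigr).
\end{equation}
Varying $h$ by an $h_0$-trace-free tensor $\tau$ in (\ref{defect}) gives $r_0 \times e_0(\cD_{h_0} \tau) = \ed_{\cC_0} \delta\cC$. By Stokes' theorem, $\Pi$ annihilates the range of $\cD_{h_0}$.

Moreover, $\Pi$ is onto. Otherwise some non-zero parallel $\lambda = \lambda_1 + \ii \lambda_2$ would be annihilated by every $\Pi(\zeta)$, which forces $\lambda_1 = \nu r_0$ for a function $\nu$. The real part of $\ed_{\cC_0} \lambda = 0$ then reads
\begin{equation}
	r_0\, \ed\nu + \nu\, b_0 = \frac{1}{L}\, e_0 \times \lambda_2, \qquad\text{whence}\qquad
	\nu\, h_0(X, X') = \frac{1}{L}\, e_0(X') \cdot \bigl( e_0(X) \times \lambda_2 \bigr).
\end{equation}
The left side of the last equation is symmetric and the right side is antisymmetric. So $\nu = 0$, then $e_0 \times \lambda_2 = 0$, and thus $\lambda = 0$, a contradiction. Comparing codimensions, the range of $\cD_{h_0}$ is exactly the kernel of $\Pi$. Choose a six-dimensional complement $Z$ to it, consisting of smooth forms.

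For $e$ near $e_0$ and small $h_0$-trace-free $\tau$, let $h$ be the pointwise positive multiple of $h_0 + \tau$ that solves the first of equations (\ref{GC}). Consider the equation $\ed^\nabla B = \zeta$ for the unknowns $\tau$ and $\zeta \in Z$. We take $e$ in the H\"older class $C^{m+3,\alpha}$, $\tau$ in $C^{m+1,\alpha}$ and the equation in $C^{m,\alpha}$, for any $m \ge 1$. Its linearization in the unknowns at $e_0$ is $(\tau, \zeta) \mapsto \cD_{h_0} \tau - \zeta$, which is an isomorphism. The implicit function theorem therefore gives a solution $(\tau, \zeta)$ depending smoothly on $e$.

It remains to show that $\zeta = 0$. Regard $\cC$ as a $2 \times 2$ matrix, introduce polar coordinates $(\theta, \phi)$, and define $g$ by $\partial_\theta g = -\cC_\theta\, g$ and $g(0, \phi) = 1$. Then
\begin{equation}
	\partial_\theta \bigl[ g^{-1} (\partial_\phi + \cC_\phi)\, g \bigr] = g^{-1} F_{\theta\phi}(\cC)\, g .
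\end{equation}
The bracket vanishes at $\theta = 0$. At $\theta = \pi$ it equals $g_\pi^{-1} \partial_\phi g_\pi$, where $g_\pi(\phi) := g(\pi, \phi)$. Integrate over $\theta$, multiply by $g_\pi$, and integrate over $\phi$. Since $g_\pi$ is periodic, (\ref{defect}) yields
\begin{equation}\label{stokes}
	\oint_S g_\pi\, g^{-1} \bigl( r \times e(\zeta) \bigr)\, g = 0 .
\end{equation}
Holding $g$ and $e$ fixed, view the left side as a linear function of $\zeta \in Z$. At $e_0$, the matrix $g_\pi$ is constant and conjugation by $g$ turns constants into parallel sections. This linear function then vanishes only if $\Pi(\zeta) = 0$, so it is injective on $Z$. It stays injective for nearby $e$ by continuity, and (\ref{stokes}) forces $\zeta = 0$.

Our smooth family therefore solves both of equations (\ref{GC}). When $e$ is smooth, so is the solution, by elliptic regularity, and it is the shape operator, by uniqueness. As $m$ was arbitrary, the hyperbolic connection is admissible on the set (\ref{bound}).

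\section{Horizon Symplectic Structure}

Let $\delta_1$ and $\delta_2$ be any variations of a dyad obeying (\ref{bound}). The connection (\ref{flat}) stays flat under both, so $\ed_\cC\, \delta_{1,2} \cC = 0$. A flat connection on the sphere is pure gauge, and every closed 1-form there is exact. Hence $\delta_1 \cC = \ed_\cC \lambda$ for some $\mathbb{C}^3$-valued function $\lambda$, and
\begin{equation}
	\oint_S \delta_1 \cC \cdot \delta_2 \cC = \oint_S \ed (\lambda \cdot \delta_2 \cC) = 0 .
\end{equation}
The real part of this equation is
\begin{equation}\label{key}
	\oint_S \delta_1 e \cdot \delta_2 e = L^2 \oint_S \delta_1 \cA \cdot \delta_2 \cA ,
\end{equation}
which says that $\Xi = 0$. Inserting (\ref{key}) into (\ref{corner}) and using (\ref{level}), we arrive at our main result. \textit{On the phase space of all isolated horizons obeying (\ref{bound}),}
\begin{equation}\label{main}
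	\OmE(\delta_1, \delta_2) = \OmB(\delta_1, \delta_2)
		- \frac{k\hbar}{4\pi} \oint_S \delta_1 \cA \cdot \delta_2 \cA
	\qquad\text{and}\qquad
	\frac{k\hbar}{4\pi}\, F(\cA) = \frac{\Sigma}{8\pi G \beta} .
\end{equation}
The surface term is that of $SU(2)$ Chern--Simons theory at level $k$. No symmetry has been assumed, the horizon may rotate, and neither equation refers to its area.

Let us check this against the symmetric cases. On a round horizon of radius $R$, the operator $B$ is $(R^{-2} + L^{-2})^{1/2}$ times the identity. Up to a constant rotation of $b$ about $r$, the connection (\ref{hyp}) then belongs to the known one-parameter family for round horizons. In the notation of \cite{FPPR}, it is the member with $\bar\gamma^2 = 1 + 2R^2/L^2$.

A Kerr horizon has Gauss curvature
\begin{equation}\label{kerr}
	\cK = \frac{4\pi}{\ad}\, \frac{(1 + y)^2\, (1 - 3y \cos^2\theta)}{(1 + y \cos^2\theta)^3}
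		\;\ge\; \frac{4\pi}{\ad}\, \frac{1 - 3y}{1 + y},
\end{equation}
where $y \in [0, 1]$ is the squared ratio of the Kerr parameter to the horizon radius $r_+$. The minimum occurs at the poles, because $(1 - 3z)/(1 + z)^3$ decreases on $[0, 1]$. It falls from $4\pi/\ad$ to $-4\pi/\ad$ as the black hole spins up to extremality. Thus (\ref{main}) covers every non-extremal Kerr horizon with $\ad \ge 4\pi L^2$, together with all nearby distortions, and the connection is smooth at the poles.

\section{Strongly Curved Horizons}

Every horizon obeys (\ref{bound}) for small enough $L$, but no one value of $L$ serves for all of them. To treat them all at a fixed level, we deform an arbitrary dyad into one that obeys the bound and has the same flux.

Choose a margin $0 < \eta < 1$ and a smooth, positive function $f$ on the real line with $f(z) = z$ for $z \ge \eta$. Given any metric $q$, set $\rho := c_0\, f(1 + L^2 \cK)$, with the constant $c_0 > 0$ fixed by $\oint_S \rho\, \epsilon = \ad + 4\pi L^2$. Consider the equation
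\begin{equation}\label{KW}
	-L^2 \triangle u + \ee^{2u} = \rho - L^2 \cK ,
\end{equation}
which is of a standard type \cite{KW}. By the Gauss--Bonnet theorem the right side has average one, so it equals $1 - L^2 \triangle u_0$ for some function $u_0$. Then $u_0 - \max u_0$ is a subsolution and $u_0 - \min u_0$ is a supersolution above it, so a smooth solution exists. It is unique by the maximum principle. It depends smoothly on $q$ because the linearization $-L^2 \triangle + 2\ee^{2u}$ is invertible.

The metric $\tilde q := \ee^{2u} q$ has curvature $\tilde\cK = \ee^{-2u} (\cK - \triangle u)$. Equation (\ref{KW}) and its integral therefore give
\begin{equation}
	1 + L^2 \tilde\cK = \ee^{-2u} \rho > 0 \qquad\text{and}\qquad \oint_S \ee^{2u} \epsilon = \ad .
\end{equation}
So $\tilde q$ obeys the bound and has the original total area. Moser's method \cite{Moser} restores the original area form. Solve $\triangle \varphi = 1 - \ee^{2u}$, and for $0 \le t \le 1$ put
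\begin{equation}
	\epsilon_t := (1 - t + t\, \ee^{2u})\, \epsilon \qquad\text{and}\qquad
	X_t := \frac{\operatorname{grad} \varphi}{1 - t + t\, \ee^{2u}} .
\end{equation}
Then $\Lie_{X_t} \epsilon_t = \triangle\varphi\, \epsilon = -\partial_t \epsilon_t$, so the flow $\Phi_t$ of $X_t$ satisfies $\Phi_t^* \epsilon_t = \epsilon$. The metric $\hat q := \Phi_1^* \tilde q$ obeys (\ref{bound}) and has area form $\epsilon$. Finally,
\begin{equation}
	\hat e := e \circ (q^{-1} \hat q)^{1/2}
\end{equation}
is a dyad for $\hat q$. It has the same flux as $e$ because the positive square root has unit determinant.

Now assign to $e$ the hyperbolic connection of $\hat e$. Each step is smooth and covariant, and (\ref{two}) gives $L^2 F(\cA) = \Sigma$, so this rule is admissible for all dyads. If $1 + L^2 \cK \ge \eta$ everywhere, then $c_0 = 1$, $u = 0$ and $\hat e = e$. Therefore, \textit{on the full phase space of isolated horizons and at any level, the boundary condition in (\ref{main}) holds, and the sum of the bulk and Chern--Simons terms is conserved and $SU(2)$ gauge invariant. This sum equals $\OmE$ at every horizon with $\cK > -(1 - \eta)/L^2$.} The connection is always irreducible, since a parallel internal vector would have to lie along $F(\cA)$, whereas $\ed_\cA r$ vanishes nowhere.

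\section{Horizon Diffeomorphisms}

We now show that the loss of exactness at strong negative curvature is unavoidable. Return to a general admissible rule, and define the gauge-invariant 1-form
\begin{equation}
	w := r \cdot (\cA - W), \qquad\text{so that}\qquad U = W + w\, r
\end{equation}
in (\ref{split}). Let $\xi$ be a compactly supported vector field on $M$, tangent to $S$, and let $\delta_\xi := \Lie_\xi$. For any connection, $\Lie_\xi A = \iota_\xi F(A) + \ed_A (A(\xi))$. The vector constraint $\Sigma \cdot \iota_\xi F(\biA) = 0$ and the Gauss constraint give
\begin{equation}
	8\pi G \beta\, \OmB(\delta_\xi, \delta) = -\delta \int_M \Sigma \cdot \Lie_\xi \biA
		= -\delta \oint_S \biA(\xi) \cdot \Sigma .
\end{equation}
Integrating by parts on $S$ and using (\ref{bc}) similarly gives
\begin{equation}
	\sigma \oint_S \Lie_\xi \cA \cdot \delta\cA
		= -\sigma \oint_S \bigl( \delta\cA(\xi) \cdot F(\cA) + \cA(\xi) \cdot \delta F(\cA) \bigr)
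		= -\delta \oint_S \cA(\xi) \cdot \Sigma .
\end{equation}
(Both computations appear for Kerr horizons in \cite{FPPR}.) Since $r \cdot \Gamma = r \cdot W$ on $S$, they combine to
\begin{equation}\label{charge}
	\Omega(\delta_\xi, \delta) = -\delta Q[\xi], \qquad\text{where}\qquad
	Q[\xi] := \frac{1}{8\pi G} \oint_S \Bigl( r \cdot K(\xi) - \frac{1}{\beta}\, w(\xi) \Bigr)\, \epsilon .
\end{equation}
Up to a sign set by the orientation, $r \cdot K$ is the pullback of $\varpi$ to $S$. The first term in $Q$ is thus the usual horizon angular momentum \cite{ABL}, and it vanishes for non-rotating horizons. The second term is an artifact of the rule. Comparing powers of $\beta$ in (\ref{Xi}) and (\ref{charge}) gives $\Xi(\delta_\xi, \delta) = \delta \oint_S w(\xi)\, \epsilon$. Because $w$ is covariant, it follows that
\begin{equation}\label{comm}
	\Xi(\delta_\xi, \delta_{\xi'}) = \oint_S w([\xi, \xi'])\, \epsilon .
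\end{equation}

Every vector field on $S$ is a finite sum of commutators. Indeed, by a partition of unity it suffices to consider $\nu\, \partial_z$, where $z$ is one coordinate of a chart containing the support of the function $\nu$. Then
\begin{equation}
	2\nu\, \partial_z = [\partial_z, z \nu\, \partial_z] - [z\, \partial_z, \nu\, \partial_z],
\end{equation}
and the fields $\partial_z$ and $z\, \partial_z$ can be cut off away from that support. Therefore (\ref{comm}) vanishes for all $\xi$ and $\xi'$ only if $w = 0$. So $w$ must vanish at any horizon where the rule is exact. It must also vanish at any non-rotating horizon where diffeomorphisms are gauge, because the first term of $Q$ is zero along the whole diffeomorphism orbit of such a horizon.

Suppose then that $w = 0$ at some horizon. Equation (\ref{FB}) applies, and with (\ref{bc}) it gives
\begin{equation}\label{detB}
	\det B = \cK + 1/\sigma ,
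\end{equation}
although $B$ need not be self-adjoint. This has two consequences.

First, a $U(1)$ connection has $B = 0$, so $\cK$ is constant. Thus \textit{no admissible $U(1)$ rule is exact at a horizon that is not round, and none makes diffeomorphisms gauge at a distorted, non-rotating horizon}. For the connection (\ref{BEconn}) the spurious charge is explicit, with $w = \frac{1}{2} \ast\ed\psi$. This leaves the conservation law of \cite{BE} intact. It does mean that covariance of that connection is not enough to justify dividing by horizon diffeomorphisms. The hyperbolic connection has $w = 0$ by construction, so diffeomorphisms are gauge on the space of all non-rotating horizons obeying (\ref{bound}).

Second, $B$ is gauge invariant and covariant, so it is preserved by every orientation-preserving isometry of $q$. At a pole of an axisymmetric metric it therefore commutes with all rotations of the tangent plane. Such an endomorphism is a multiple of a rotation, and has $\det B \ge 0$. By (\ref{detB}), \textit{an admissible rule can be exact at an axisymmetric horizon only if $\cK \ge -1/\sigma$ at its poles}.

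At level $k$ we have $\sigma = \pm L^2$, and the negative sign only makes this restriction stronger. According to (\ref{kerr}), Kerr horizons with $\ad < 4\pi L^2$ can have minimum curvature below $-1/L^2$ by an arbitrarily small amount, and the minimum is at the poles. No admissible rule of level $k$ is exact at these horizons. Hence the constant in (\ref{bound}) is optimal. In particular, $k = \ad / 8\pi G \hbar \beta$ is the largest level at which a single connection is exact for all non-extremal Kerr horizons of area $\ad$.

\section{Horizon Geometry}

The gauge-invariant content of the connection (\ref{BEconn}) is the area form. Beetle and Engle accordingly locate the shape of the horizon in the bulk fluxes. We now show that the hyperbolic connection carries the shape itself.

Given $\cA$, the boundary condition (\ref{two}) determines $\epsilon$ and $r$, and then (\ref{split}) determines $b$ and $W$. The form $b$ is a dyad for the metric $q^* := q(B\,\cdot\,, B\,\cdot\,)$, the third fundamental form of the embedded surface. Since $\ed_W b = 0$, the connection $W$ also represents the Levi-Civita derivative of $q^*$. Now $e = b \circ B^{-1}$, where $B^{-1}$ is positive and self-adjoint with respect to $q^*$. It solves the Codazzi equation for $q^*$ because $\ed_W e = 0$. Its determinant is the ratio of $\epsilon$ to the area form of $q^*$, which is known. The uniqueness argument of the third section, with $q^*$ in place of $q$, fixes $B^{-1}$. Thus $\cA$ determines $e$.

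We can also say which connections occur. Schlenker has shown that a smooth metric on the sphere is the third fundamental form of a smooth, strictly convex surface in hyperbolic space if and only if its curvature $\cK^*$ is less than one and all of its closed geodesics are longer than $2\pi$ (see \cite{Sch96}, or Theorem 1.3 of \cite{Sch21}). Every hyperbolic connection therefore has three properties: (a) $F(\cA)$ vanishes nowhere, and so is a positive 2-form times a unit vector $r$; (b) the form $b := \ed_\cA r$ satisfies $r \cdot (b \times b) > 0$; and (c) the closed geodesics of the metric $q^*$ of $b$ are longer than $2\pi$.

Conversely, let $\cA$ have these properties. By (a) and (\ref{splitF}), $\ed_U b = 0$. Hence $U$ is the spin connection of the dyad $b$, and
\begin{equation}
	F(\cA) = \tfrac{1}{2} (1 - \cK^*)\, b \times b .
\end{equation}
Properties (a) and (b) now give $\cK^* < 1$, so Schlenker's theorem supplies a convex surface with third fundamental form $q^*$. If $B$ is its shape operator, then $e := b \circ B^{-1}$ is a dyad for its induced metric, which obeys (\ref{bound}) by the Gauss equation. The Codazzi equation gives $\ed_W b = 0$, whence $W = U$ and $\cA$ is the hyperbolic connection of $e$.

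In summary, \textit{$e \mapsto \cA$ is a bijection from the dyads obeying (\ref{bound}) onto the connections obeying (a)--(c), and by (\ref{key}) it carries one surface symplectic structure to the other}. Both sets are defined by inequalities alone. Modulo gauge, these Chern--Simons connections are precisely the horizon metrics with $\cK > -1/L^2$.

\section{Quantization}

The two equations (\ref{main}) are the classical input to the $SU(2)$ quantization of round horizons \cite{ENP,ENPP,ENPP2}. That procedure forms the tensor product of bulk and Chern--Simons Hilbert spaces, imposes the boundary condition as an operator equation, and divides by diffeomorphisms. A spin network meeting $S$ with spins $j_1, \ldots, j_n$ gives it the area $8\pi G \hbar \beta \sum_i t_{j_i}$, where $t_j := \sqrt{j(j+1)}$. The matching surface states are those of Chern--Simons theory on the punctured sphere \cite{W89}. They exist for $j_i \le k/2$, and their number is given by the Verlinde formula \cite{ENPP2}
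\begin{equation}\label{verlinde}
	D_k(j_1, \ldots, j_n) = \frac{2}{k+2} \sum_{l=1}^{k+1} \sin^2\theta_l \prod_{i=1}^n \chi_{j_i}(\theta_l),
	\qquad \theta_l := \frac{\pi l}{k+2},
\end{equation}
where $\chi_j(\theta) := \sin(d_j \theta) / \sin\theta$ and $d_j := 2j + 1$.

We adopt this procedure together with its usual assumptions, which we do not prove. The bulk and surface fields are quantized independently before the boundary condition is imposed, punctures are distinguishable, and each surface state is assumed to extend to a solution of the bulk constraints. The classical inequalities (a)--(c) are not imposed on quantum states. What the preceding sections add is that the classical input holds for non-rotating horizons of every shape obeying (\ref{bound}), including the fact that diffeomorphisms are gauge. For rotating horizons (\ref{main}) still holds, but diffeomorphisms carry the physical charge in (\ref{charge}), as stressed in \cite{PP,FPPR}. We do not settle how to represent that charge in the quantum theory.

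\section{Level and Entropy}

Let $x := \ad / 8\pi G \hbar \beta$. By (\ref{level}), the bound (\ref{bound}) compares $\cK$ to its average as follows:
\begin{equation}\label{ratio}
	\frac{\cK}{4\pi / \ad} > -\frac{x}{k} .
\end{equation}
The customary choice $k \propto x$ admits only a fixed range of shapes, however large the black hole. A fixed $k$ eventually admits any shape, but it changes the coefficient of the area in the entropy \cite{ENPP2} and, as Mitra argued \cite{Mitra}, removes the logarithmic correction. We need the count between these two regimes.

Let $N_k(x)$ be the sum of (\ref{verlinde}) over all finite sequences of spins $\frac{1}{2} \le j_i \le \frac{k}{2}$ with $\sum_i t_{j_i} \le x$. Write $[j] := \chi_j(\theta_1)$, and define $s_k$ and $s_\infty$ by
\begin{equation}\label{sk}
	\sum_{1/2 \le j \le k/2} [j]\, \ee^{-s_k t_j} = 1 = \sum_{j \ge 1/2} d_j\, \ee^{-s_\infty t_j} .
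\end{equation}
We will show that
\begin{equation}\label{count}
	\ln N_k(x) = s_k\, x - 3 \ln \min(k, \sqrt{x}) + O(1)
	\qquad\text{and}\qquad s_k = s_\infty - O(k^{-2})
\end{equation}
\textit{uniformly for all $k \ge 2$ and all $x$ above a fixed threshold}. Below, $c$ and $C$ denote positive constants, independent of $k$ and $x$, whose values may change from line to line.

The character $\chi_j(\theta) = \sum_{m=-j}^{j} \cos 2m\theta$ decreases on $[0, \pi/d_j]$ and satisfies
\begin{equation}\label{charLow}
	\chi_j(\theta) \ge d_j \bigl( 1 - \tfrac{1}{6} d_j^2 \theta^2 \bigr).
\end{equation}
Thus $[j]$ increases with $k$ and lies between $1$ and $d_j$, so $0 < s_2 \le s_k \le s_\infty$. At $\theta = \theta_1$, the right side of (\ref{charLow}) is negative for $j > k/2$. We may therefore sum it over all $j \ge \frac{1}{2}$ to get
\begin{equation}
	1 \ge \sum_j d_j\, \ee^{-s_k t_j} - \frac{\theta_1^2}{6} \sum_j d_j^3\, \ee^{-s_2 t_j}
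		\ge \ee^{(s_\infty - s_k)\, t_{1/2}} - \frac{C}{k^2} .
\end{equation}
This proves the second half of (\ref{count}).

Next we estimate the normalized dimension
\begin{equation}\label{Ydef}
	Y := \frac{D_k(j_1, \ldots, j_n)}{\prod_i [j_i]} = \frac{2}{k+2} \sum_{l=1}^{k+1} \sin^2\theta_l\; P_l,
	\qquad\text{where}\qquad P_l := \prod_i \frac{\chi_{j_i}(\theta_l)}{[j_i]} .
\end{equation}
The weights multiplying $P_l$ sum to one. The numbers $\chi_j(\theta_l)$ are the eigenvalues of the non-negative matrix of fusion with spin $j$, and the eigenvector for $l = 1$ is positive. The Perron--Frobenius theorem gives $|\chi_j(\theta_l)| \le [j]$, so $0 \le Y \le 1$. Also $P_1 = 1$ and $P_{k+2-l} = \pm P_l$, with the upper sign when $\sum_i j_i$ is an integer. It suffices to examine $\theta_l \le \pi/2$.

Call a sequence \defn{typical} if at least $c_1 x$ of its spins equal $\frac{1}{2}$, if $\sum_i d_{j_i}^2 \le C_1 x$, and if every $d_{j_i} \le x^{1/4}$. The constants $c_1$ and $C_1$ are fixed below. For $l \ge 2$, each spin $\frac{1}{2}$ contributes to $P_l$ the factor
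\begin{equation}
	\frac{\cos\theta_l}{\cos\theta_1} \le \ee^{-(\theta_l^2 - \theta_1^2)/2} \le \ee^{-3\theta_l^2/8},
\end{equation}
where we have used $\tan\theta \ge \theta$. A typical sequence thus has $|P_l| \le \ee^{-c x \theta_l^2}$ for $l \ge 2$. Bounding $\theta^2 \ee^{-c x \theta^2}$ by the decreasing function $C x^{-1} \ee^{-c x \theta^2/2}$, and the sum by an integral, gives $Y \le C (k^{-3} + x^{-3/2})$.

For a lower bound, suppose in addition that the total spin is an integer. The product $P_l$ can be negative only if $l \ge 2$ and $\theta_l > \pi x^{-1/4}$. The negative terms in (\ref{Ydef}) therefore total at most $\ee^{-c\sqrt{x}}$ in magnitude. The term $l = 1$ is at least $c k^{-3}$. By (\ref{charLow}), $P_l \ge 1 - \frac{1}{6} C_1 x \theta_l^2 \ge \frac{1}{2}$ whenever $\theta_l^2 \le 3 / (C_1 x)$. Once $k$ exceeds a fixed multiple of $\sqrt{x}$, these terms add up to at least $c x^{-3/2}$. Writing $\mu := \min(k, \sqrt{x})^{-3}$, we conclude that for large $x$ every typical sequence has
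\begin{equation}\label{Ybounds}
	Y \le C \mu, \qquad\text{and also}\qquad Y \ge c \mu \quad\text{if its total spin is an integer}.
\end{equation}

To sum over sequences, draw spins independently with the probabilities $p_j := [j]\, \ee^{-s_k t_j}$, which are normalized by (\ref{sk}). With $T_n := t_{j_1} + \cdots + t_{j_n}$, the definition of $N_k$ becomes the expectation value
\begin{equation}\label{expect}
	\ee^{-s_k x} N_k(x) = \mathbb{E} \sum_{n \ge 1,\; T_n \le x} \ee^{-s_k (x - T_n)}\, Y(j_1, \ldots, j_n).
\end{equation}
We have $p_{1/2} \ge \ee^{-s_\infty t_{1/2}}$ and $p_j \le d_j\, \ee^{-s_2 t_j}$, so every moment of $d_j$ is bounded uniformly in $k$. Set $n_0 := \lfloor c_2 x \rfloor$, with $c_2$ small enough that $\mathbb{E}\, T_{n_0} \le x/4$ for all $k$. Let $E$ be the event that $T_{n_0} < x/2$, that at least $c_1 x$ of the first $n_0$ spins equal $\frac{1}{2}$, and that the first $\lfloor 2x \rfloor$ spins obey the other two conditions of typicality. For small $c_1$ and large $C_1$, Markov's inequality shows that $E$ fails with probability at most $C x^{-2}$. (Use the fourth central moment for the three sums, and the twelfth moment for the individual $d_{j_i}$.) Since $t_j > \frac{1}{2}$, on $E$ every initial sequence with $x/2 \le T_n \le x$ is typical.

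Successive values of $T_n$ differ by more than $\frac{1}{2}$, so the exponential weights in (\ref{expect}) always sum to at most $C$. The terms with $T_n < x/2$ contribute at most $C \ee^{-s_2 x/2}$. The rest contribute at most $C \mu$ on $E$ and at most $C x^{-2}$ off it. As $\mu \ge x^{-3/2}$, the whole of (\ref{expect}) is at most $C \mu$.

For the reverse inequality, let $n_*$ be the first $n$ with $T_n > x - \Lambda$, where $\Lambda > 1$ is a constant. Summing over the possible preceding steps, and using their spacing,
\begin{equation}
	\Pr(T_{n_*} > x - 1) \le \sum_{i \ge 0} \Pr \bigl( t_j > \Lambda - 1 + i/2 \bigr) \le \tfrac{1}{2}
\end{equation}
for a large enough $\Lambda$ independent of $k$. Independently of the spins up to $n_*$, the next one equals $\frac{1}{2}$ with probability $p_{1/2}$. So for large $x$, with probability at least $p_{1/2}/4$, the event $E$ occurs, $j_{n_*+1} = \frac{1}{2}$, and both $T_{n_*}$ and $T_{n_*+1}$ lie in $(x - \Lambda, x]$. One of these two sequences has integer total spin. By (\ref{Ybounds}), the expectation (\ref{expect}) is at least $c \mu$. This completes the proof of (\ref{count}). The proof also shows that counting only areas in the window $(x - \Lambda, x]$ gives the same result.

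For fixed $k$, equation (\ref{count}) confirms the absence of a logarithm found in \cite{Mitra}. For any $k \ge \sqrt{x}$, it gives $s_k x = s_\infty x + O(1)$. With the standard $SU(2)$ value $\beta = s_\infty / 2\pi \approx 0.274$ \cite{ABBDV}, the entropy is then
\begin{equation}\label{entropy}
	\Sd = \frac{\ad}{4 G \hbar} - \frac{3}{2} \ln \frac{\ad}{G \hbar} + O(1).
\end{equation}
Choosing $k = \lceil \sqrt{x}\, \rceil$ therefore keeps (\ref{entropy}), while the right side of (\ref{ratio}) tends to $-\infty$ like $-\sqrt{x}$. For a black hole of one solar mass, the exact formula (\ref{main}) then allows negative curvatures up to about $10^{38}$ times the average in magnitude.

\section{Conclusions}

Classically, the central result is the identity (\ref{key}). It turns the surface term of general relativity in Ashtekar--Barbero variables into that of one $SU(2)$ Chern--Simons theory, for all horizons with $\cK > -1/L^2$ and for all variations of their shape. The change of variables loses no information about the horizon metric. It extends to a conserved, gauge-invariant structure on the full phase space considered in \cite{BE}, and so provides the $SU(2)$ formulation suggested there. The obstruction (\ref{detB}) shows that an exact description needs both the non-abelian connection and a curvature bound, with the constant found here.

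On the quantum side, we have relied on the existing quantization and its assumptions, and the treatment of angular momentum remains open. Within that framework, the new result is the uniform count (\ref{count}). It identifies a range of levels, $\sqrt{x} \le k \ll x$, in which any given shape satisfies the curvature bound at large area and the entropy agrees with the usual $SU(2)$ result up to a bounded term.

These results support the proposal of \cite{BE} that the entropy counts shapes of the horizon. In the $U(1)$ theory, the connection whose states are counted is classically the same for all shapes with a given area form. Here that connection, taken modulo gauge, is equivalent to the horizon metric.

\begin{thebibliography}{99}

\bibitem{AK} Ashtekar A and Krishnan B 2004 Isolated and dynamical horizons and their applications \textit{Living Rev. Rel.} \textbf{7} 10

\bibitem{ABCK} Ashtekar A, Baez J, Corichi A and Krasnov K 1998 Quantum geometry and black hole entropy \textit{Phys. Rev. Lett.} \textbf{80} 904

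\bibitem{ABK} Ashtekar A, Baez J and Krasnov K 2000 Quantum geometry of isolated horizons and black hole entropy \textit{Adv. Theor. Math. Phys.} \textbf{4} 1

\bibitem{AEV} Ashtekar A, Engle J and Van Den Broeck C 2005 Quantum horizons and black hole entropy: inclusion of distortion and rotation \textit{Class. Quantum Grav.} \textbf{22} L27

\bibitem{BE} Beetle C and Engle J 2010 Generic isolated horizons in loop quantum gravity, arXiv:1007.2768

\bibitem{ENP} Engle J, Noui K and Perez A 2010 Black hole entropy and $SU(2)$ Chern--Simons theory \textit{Phys. Rev. Lett.} \textbf{105} 031302

\bibitem{ENPP} Engle J, Noui K, Perez A and Pranzetti D 2010 Black hole entropy from an $SU(2)$-invariant formulation of Type I isolated horizons \textit{Phys. Rev.} D \textbf{82} 044050

\bibitem{ENPP2} Engle J, Noui K, Perez A and Pranzetti D 2011 The $SU(2)$ black hole entropy revisited \textit{JHEP} \textbf{05} 016

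\bibitem{PP} Perez A and Pranzetti D 2010 Static isolated horizons: $SU(2)$ invariant phase space, quantization, and black hole entropy, arXiv:1011.2961

\bibitem{FPPR} Frodden E, Perez A, Pranzetti D and R\"oken C 2012 Modelling black holes with angular momentum in loop quantum gravity, arXiv:1212.5166

\bibitem{Nanda} Nanda P 2026 Microstate counting for rotating (type II) isolated horizons, arXiv:2603.19763

\bibitem{BTT} Bodendorfer N, Thiemann T and Thurn A 2013 New variables for classical and quantum gravity in all dimensions V. Isolated horizon boundary degrees of freedom, arXiv:1304.2679

\bibitem{FP} Freidel L and Perez A 2015 Quantum gravity at the corner, arXiv:1507.02573

\bibitem{KM} Kaul R K and Majumdar P 2000 Logarithmic correction to the Bekenstein--Hawking entropy \textit{Phys. Rev. Lett.} \textbf{84} 5255

\bibitem{ABBDV} Agull\'o I, Barbero G J F, Borja E F, D\'iaz-Polo J and Villase\~nor E J S 2009 The combinatorics of the $SU(2)$ black hole entropy in loop quantum gravity \textit{Phys. Rev.} D \textbf{80} 084006

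\bibitem{Mitra} Mitra P 2011 Area law for black hole entropy in the $SU(2)$ quantum geometry approach, arXiv:1107.4605

\bibitem{Pog} Pogorelov A V 1973 \textit{Extrinsic Geometry of Convex Surfaces} (Providence, RI: American Mathematical Society)

\bibitem{GHR} Gibbons G W, Herdeiro C A R and Rebelo C 2009 Global embedding of the Kerr black hole event horizon into hyperbolic 3-space, arXiv:0906.2768

\bibitem{DT} Dunajski M and Tod P 2021 The Kijowski--Liu--Yau quasi-local mass of the Kerr black hole horizon, arXiv:2107.12400

\bibitem{W88} Witten E 1988 $2+1$ dimensional gravity as an exactly soluble system \textit{Nucl. Phys.} B \textbf{311} 46

\bibitem{HHR} Haggard H M, Han M and Riello A 2015 Encoding curved tetrahedra in face holonomies: a phase space of shapes from group-valued moment maps, arXiv:1506.03053

\bibitem{Sch21} Schlenker J-M, On the Weyl problem for complete surfaces in the hyperbolic and anti-de Sitter spaces, arXiv:2012.14754

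\bibitem{MS} McDuff D and Salamon D 2012 \textit{$J$-holomorphic Curves and Symplectic Topology} 2nd edn (Providence, RI: American Mathematical Society)

\bibitem{KW} Kazdan J L and Warner F W 1974 Curvature functions for compact 2-manifolds \textit{Ann. Math.} \textbf{99} 14

\bibitem{Moser} Moser J 1965 On the volume elements on a manifold \textit{Trans. Amer. Math. Soc.} \textbf{120} 286

\bibitem{ABL} Ashtekar A, Beetle C and Lewandowski J 2001 Mechanics of rotating isolated horizons \textit{Phys. Rev.} D \textbf{64} 044016

\bibitem{Sch96} Schlenker J-M 1996 Surfaces convexes dans des espaces lorentziens \`a courbure constante \textit{Commun. Anal. Geom.} \textbf{4} 285

\bibitem{W89} Witten E 1989 Quantum field theory and the Jones polynomial \textit{Commun. Math. Phys.} \textbf{121} 351

\end{thebibliography}

\end{document}
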